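\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
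\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\step}[1]{\medskip\emph{Step #1}:}

\begin{document}
\title{Twisted noncommutative crepant resolutions of terminal $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a quasi-projective $3$-fold $X$ with Gorenstein terminal singularities has a noncommutative crepant resolution twisted by a given Brauer class $\alpha$ of its smooth locus. The class selects a root system at each singular point, and the only obstruction is a Milnor number attached to these root systems. When $X$ has a small resolution $Y$, possibly non-K\"ahler, the criterion says that the $B$-field must be non-zero on every numerically trivial root class of exceptional curves, and the resulting sheaf of algebras is derived equivalent to $(Y,\alpha)$. This solves a problem of Katz, Klemm, Schimannek and Sharpe.

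We also (1) classify the twisted noncommutative crepant resolutions of all complete isolated cDV singularities, including those with no small resolution, (2) show that their local Brauer classes have period equal to index, and at most six, and (3) prove that a generic genus one fibred $3$-fold is derived equivalent to a twisted noncommutative crepant resolution of its Jacobian.
\end{abstract}
\maketitle

\section{Introduction}

A singular projective $3$-fold can have a noncommutative crepant resolution (NCCR) in the formal neighbourhood of every point, and yet have none globally. Twisting by a Brauer class sometimes repairs this. In this paper we find exactly when it does, for all $3$-folds with Gorenstein terminal singularities.

The main point is that a local noncommutative resolution, twisted or not, is determined by its rank and its slope, and that the slopes which occur form the complement of an affine hyperplane arrangement. We prove that the slope is also the only obstruction to gluing. Existence then becomes a finite calculation in a root system.

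\subsection{Non-K\"ahler Resolutions and $B$-fields}\label{intro B}
Throughout, $X$ is a quasi-projective complex $3$-fold with Gorenstein terminal singularities, and $X^\circ$ is its smooth locus. Following Van den Bergh \cite[\S2.1]{V3}, a \emph{twisted NCCR of class $\alpha\in\Br(X^\circ)$} is a coherent $\cO_X$-algebra $\cA$ such that
\begin{enumerate}
\item $\cA|_{X^\circ}$ is an Azumaya algebra of class $\alpha$,
\item $\cA$ is a maximal Cohen--Macaulay (CM) $\cO_X$-module,
\item the stalks of $\cA$ have finite global dimension.
\end{enumerate}
When $\alpha=0$ this is an NCCR. These exist if $X$ has a projective small resolution \cite{V1}, and conversely they give rise to projective crepant resolutions \cite{V2}.

Many nodal Calabi--Yau $3$-folds have only non-K\"ahler small resolutions $Y\to X$, in which the exceptional curves are torsion in homology. String theory predicts that these nodes can still be resolved by a torsion $B$-field \cite{VW}. In their work on torsion refined Gopakumar--Vafa invariants, Katz, Klemm, Schimannek and Sharpe expect that a pair $(Y,\alpha)$ should give a sheaf of noncommutative algebras on $X$, modelled near each node on the NCCR of the conifold \cite[\S2.4]{KKSS}. Such sheaves are known for double covers arising from quadric fibrations, where they are Clifford algebras \cite{Kuz}. In general their construction is left as an open problem \cite[\S1]{KKSS}, as is the existence of NCCRs for projective varieties with terminal singularities \cite[\S2.1]{KKSS}.

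To state the answer, let $f\colon Y\to X$ be a small resolution by an algebraic space. The curves $C_j$ above a singular point correspond to some of the vertices of an ADE Dynkin diagram \cite{Reid}. A \emph{root class} is a non-zero cycle $\sum c_jC_j$, where the $c_j$ are the coefficients of a root at these vertices. Up to sign, these are the exceptional classes with non-zero Gopakumar--Vafa invariant \cite{NW}. A cycle is \emph{numerically trivial} if every line bundle on $Y$ has degree zero on it. By purity $\alpha$ extends to $Y$, and it lifts to a class $B\in\mathrm{H}^2(Y,\Q/\Z)$, whose value on a numerically trivial cycle does not depend on the lift.

\begin{thm}[\ref{small main}]\label{intro small}
With notation as above, the following statements hold.
\begin{enumerate}
\item $X$ has a twisted NCCR of class $\alpha$ if and only if $B\cdot\xi\neq0$ for every numerically trivial root class $\xi$.
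\item Every such twisted NCCR $\cA$ is the pushforward of an Azumaya algebra on $Y$, and $\mathbf{R}f_*$ gives an equivalence $\Db(Y,\alpha)\simeq\Db(X,\cA)$.
\end{enumerate}
\end{thm}

Thus for nodal $X$ the expected sheaf of algebras exists precisely when $B$ is non-zero on each numerically trivial exceptional curve. More generally, if the fibre is a single numerically trivial curve $C$ of length $\ell$, the condition is that $B\cdot C$ has order greater than $\ell$.

\subsection{The General Criterion}\label{intro general}
A twisted NCCR can exist even when there is no local small resolution, so the general answer cannot be phrased using curves. Let $R$ be the complete local ring at a singular point $x$, and choose $t$ such that $R/t$ is Kleinian, with root system $\Phi$, weight lattice $P$ and Weyl group $W$. As a deformation of $R/t$, the ring $R$ has a period $\lambda$, which is a Puiseux series in $t$ with values in $P\otimes\C$. For a root subsystem $\Psi\subseteq\Phi$, set
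\[
\mu(\Psi):=\sum_{\beta\in\Psi}\ord_t\beta(\lambda)-\rank\Psi.
\]
For comparison, $\mu(\Phi)$ is the Milnor number of $R$, by the L\^e--Teissier formula.

Each root can be paired with line bundles on $X^\circ$. If all these pairings vanish we call $\beta$ \emph{null}, and then $\alpha$ has a holonomy $\alpha(\beta)\in\Q/\Z$; see \S\ref{section existence}. The null roots with zero holonomy form a root subsystem $\Phi_x(\alpha)$. The following is our main result.

\begin{thm}[\ref{global main}]\label{intro main}
For each singular point $x$ we have $\mu(\Phi_x(\alpha))\geq0$. Furthermore, $X$ has a twisted NCCR of class $\alpha$ if and only if $\mu(\Phi_x(\alpha))=0$ for all $x$.
\end{thm}

\subsection{Rigid Twisted Bundles}
The proof rests on a local classification. Let $U$ be the punctured spectrum of $R$, and let $w\in W$ be the monodromy of $\lambda$. An $\alpha$-twisted bundle $V$ on $U$ has a rank $r$ and a slope $b\in\frac1rP$. The slope lies in a coset $\mathbb{A}_\alpha$ of the fixed space $P_\Q^w$. We call $V$ \emph{rigid} if $\Ext^1_U(V,V)=0$, or equivalently if $\End(V)$ is CM.

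\begin{thm}[\ref{local main}]\label{intro local}
For every $\alpha\in\Br(U)$, the following statements hold.
\begin{enumerate}
\item For each $r>0$ and $b\in\mathbb{A}_\alpha\cap\frac1rP$, there is a unique rigid $\alpha$-twisted bundle $V$ of rank $r$ and slope $b$.
\item $\End(V)$ is a twisted NCCR if and only if $\mu(\{\beta\in\Phi\mid\beta(b)\in\Z\})=0$.
\end{enumerate}
\end{thm}

For $\alpha=0$, the description of rigid modules by an affine arrangement is due to Iyama and Wemyss \cite{IW}. For irreducible flops, Donovan and Wemyss \cite{DW} realised these modules as a helix of vector bundles, and showed that all NCCRs come from tilting bundles. The new content of \ref{intro local} is the extension to all Brauer classes, together with the criterion in (2).

The algebras $\End(V)$ are explicit. They are specialisations of Weyl group invariants in corners of deformed preprojective algebras, a construction used by Karmazyn \cite{Kar} for universal flops. We need corners which omit the extending vertex, and for these there is no commutative partial resolution on which to test smoothness, as is done in \cite{KM}. We use a graded obstruction calculation instead.

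\subsection{Further Applications}
The first application concerns the main family of examples in \cite{KKSS} that are not of Clifford type.

\begin{cor}[\ref{Jacobian}]
Let $Z$ be a projective generic elliptic $3$-fold in the sense of \cite{Cal}, not assumed to have a section, and let $X$ be its relative Jacobian. Then $X$ has a twisted NCCR $\cA$ with $\Db(Z)\simeq\Db(X,\cA)$.
\end{cor}

The second is local. By \ref{Brauer group}, each class in $\Br(U)$ has order at most six, and is represented by an Azumaya algebra whose degree equals its order. Non-zero classes can resolve singularities that have no small resolution.

\begin{cor}[\ref{examples}]\label{intro examples}
The following complete local singularities have no NCCR, but have a twisted NCCR in every non-zero Brauer class.
\[
\begin{tabular}{clc}
\toprule
\textnormal{Type}&\textnormal{Equation}&$\Br(U)$\\
\midrule
$cD_4$&$x^2+y^3+z^3+t^3$&$(\Z/2)^2$\\
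$cE_6$&$x^2+y^3+z^4+t^4$&$(\Z/3)^2$\\
$cE_8$&$x^2+y^3+z^5+t^6$&$(\Z/5)^2$\\
\bottomrule
\end{tabular}
\]
\end{cor}

\section{Universal Algebras and Regularity}

This section constructs a family of algebras for each face of the fundamental alcove, and decides which of its one-parameter specialisations have finite global dimension. Modules are right modules, and $\Br$ denotes the group of classes of Azumaya algebras.

\subsection{Dynkin Notation}\label{section Dynkin}
Let $S=\C[y,z]^\Gamma$ with its usual grading, where $1\neq\Gamma\subset\mathrm{SL}_2(\C)$ is finite. Let $I=\{0,\hdots,n\}$ index the extended Dynkin diagram, and write $N_i$ for the corresponding indecomposable CM $S$-modules, with $N_0=S$ and $\rank N_i=\delta_i$.

Write $\Phi$ for the finite root system, $Q\subseteq P$ for the root and weight lattices, $W$ for the Weyl group, and $\h=P\otimes\C$. We view roots as linear forms on $\h$. For $i\neq0$ let $\beta_i$ be the simple roots and $\varpi_i$ the fundamental weights. Let $\beta_0$ be the lowest root, set $\varpi_0=0$, and write $s_i\in W$ for the reflection in $\beta_i$.

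The group $Q\rtimes W$ acts on $P\otimes\mathbb{R}$, and its fundamental alcove has vertices $\varpi_i/\delta_i$. Given a non-empty subset $J\subseteq I$, let $F_J$ be the open face with vertices indexed by $J$. We always write $K=I\setminus J$. The $\beta_k$ with $k\in K$ are the simple roots of a subsystem $\Phi_K$, with Weyl group $W_K\subseteq W$. Every point $b$ lies in some facet $q+uF_J$, with $q\in Q$ and $u\in W$, and then by \cite[V.3, VI.2]{Bou}
\begin{equation}\label{stabiliser}
\Phi_b:=\{\beta\in\Phi\mid\beta(b)\in\Z\}=u\Phi_K,
\qquad
\{w\in W\mid wb-b\in Q\}=uW_Ku^{-1}.
\end{equation}

Let $\Pi$ be the path algebra over $\C[\h]$ of the doubled extended Dynkin quiver, modulo the relation $\sum_a[a,a^*]=\sum_i\beta_ie_i$. It is graded, with arrows in degree one and $\h^*$ in degree two. Write $\Pi^\lambda$ for its fibre at $\lambda\in\h$, and set $e=\sum_{j\in J}e_j$. We use the following known results.

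\begin{thm}[\cite{CBH,CS}]\label{CBH}
With notation as above, the following statements hold.
\begin{enumerate}
\item $\Pi$ is free over $\C[\h]$, and $\Pi^0\cong\End_S(\bigoplus_iN_i)$.
\item $\Pi$ is finite over its centre $\cZ$, and $\cZ\cong e_0\Pi e_0$.
\item\label{CBH 3} The action of $W$ on $\C[\h]$ extends to a graded action on $\cZ$, trivial modulo $\h^*$, such that $\Spec\cZ^W\to\h/W$ is the semiuniversal deformation of $\Spec S$. Its pullback to $\h$ is $\Spec\cZ$, which has a projective simultaneous minimal resolution. The fibre over $\lambda$ is singular if and only if some root vanishes on $\lambda$.
\item\label{CBH 4} Each $\Pi^\lambda$ has finite global dimension. If no root of $\Phi_K$ vanishes on $\lambda$, then $\Pi^\lambda e\Pi^\lambda=\Pi^\lambda$.
\end{enumerate}
\end{thm}

\subsection{Weyl Group Invariants}
The automorphisms in the next lemma come from the reflection functors of \cite{CBH}; see also \cite{Kar}.

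\begin{lemma}\label{Weyl action}
The action of $W_K$ on $\C[\h]$ extends uniquely to an action on $e\Pi e$ by graded automorphisms that are trivial modulo $\h^*$. This action fixes each $e_j$, and on $\cZ$ it agrees with the action in \ref{CBH}\eqref{CBH 3}.
\end{lemma}
\begin{proof}
Set $A=e\Pi^0e=\End_S(\bigoplus_{j\in J}N_j)$. We first claim that $A$ has no non-zero derivation of negative degree. Such a derivation restricts to the centre $S$, where it gives a $\Gamma$-invariant vector field on $\C^2$ of negative degree. This is constant, and so is zero. The derivation is therefore $S$-linear. Since $A$ is reflexive, and Azumaya away from the origin, the derivation is the commutator with a unique traceless element of $A$. This element has negative degree, so is zero.

Now suppose that a graded $\C[\h]$-linear automorphism of $e\Pi e$ is trivial modulo $(\h^*)^r$, with $r\geq1$. Its difference from the identity induces a derivation $A\to A\otimes\mathrm{Sym}^r\h^*$, whose components have degree $-2r$ and so vanish. By induction on $r$ the automorphism is the identity. Thus each element of $W_K$ has at most one extension, and it remains to extend $s_k$ for $k\in K$.

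Changing orientation does not change $\Pi$, so assume that $k$ is a sink. Let $\Xi$ be the matrix $(a^*b)$, where $a$ and $b$ run over the arrows into $k$. The algebra $(1-e_k)\Pi(1-e_k)$ is generated by the vertices and arrows away from $k$, and the entries of $\Xi$. Its relations are those of $\Pi$ at the vertices $j\neq k$, together with
\begin{equation}\label{Xi}
\Xi(\Xi-\beta_k)=0.
\end{equation}
Act by $s_k$ on $\C[\h]$, send $\Xi\mapsto\Xi-\beta_k$, and fix the other generators. This preserves \eqref{Xi}. If $j$ is joined to $k$ by $n_{jk}$ edges, then the terms that change in the relation at $j$ are $\beta_j+\sum_{a\colon j\to k}a^*a$. This sum is fixed, since $s_k\beta_j=\beta_j+n_{jk}\beta_k$. We obtain an involution, which restricts to $e\Pi e$.

Lastly, the leading term of a central element of $e\Pi e$, for the $\h^*$-adic filtration, lies in $S\otimes\C[\h]$. It follows by induction that the centre is $\cZ$. Hence $W_K$ preserves $\cZ$, and uniqueness in the case $J=\{0\}$ identifies the action.
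\end{proof}

Set $\bA_J:=(e\Pi e)^{W_K}$. Choosing a graded equivariant section of $e\Pi e\to A$ shows that $\bA_J$ is free over $\C[\h]^{W_K}$, with fibre $A$ at the origin, and that
\begin{equation}\label{base change}
\bA_J\otimes_{\C[\h]^{W_K}}\C[\h]=e\Pi e.
\end{equation}

\begin{defin}
Let $\gamma\colon\Spec\C[[t]]\to\h/W_K$ be an arc through the origin. Write $R_\gamma$ for the pullback of $\cZ^{W_K}$ along $\gamma$, completed at the singular point of the closed fibre, and set $\Lambda_{J,\gamma}:=\bA_J\otimes_{\cZ^{W_K}}R_\gamma$.
\end{defin}

The ring $R_\gamma$ depends only on the image of $\gamma$ in $\h/W$. The element $t$ is regular on $\Lambda_{J,\gamma}$, and the quotient is the completion of $A$. Hence $\Lambda_{J,\gamma}$ is a CM $R_\gamma$-module.

\subsection{The Regularity Criterion}
Let $K_a$ be the connected components of $K$, with Coxeter numbers $h_a$, and decompose $\h=\h^{W_K}\oplus\bigoplus_a\h_a$ accordingly. As coordinates $p$ on $\h/W_K$, take linear coordinates on $\h^{W_K}$ together with basic invariants on each $\h_a$. Exactly one of the basic invariants on $\h_a$, say $p_a$, has polynomial degree $h_a$, and the others have smaller degree. An eigenvector of a Coxeter element gives a point $\lambda_a\in\h_a$ at which $p_a=1$, all other coordinates vanish, and no root of $\Phi_{K_a}$ vanishes \cite[V.6]{Bou}.

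\begin{thm}\label{regularity}
$\Lambda_{J,\gamma}$ has finite global dimension if and only if $\ord_t(\gamma^*p_a)=1$ for every $a$.
\end{thm}
\begin{proof}
\step{1} We first describe the stable category of CM $A$-modules; see \cite{Cra} for related results. Its morphism spaces are finite dimensional, and so are unchanged by completion, which we suppress. By reflexive equivalence the indecomposable CM modules are the $M_i=e_i\Pi^0e$, up to grading shift, and $M_i$ is projective if and only if $i\in J$. The stable endomorphism algebra of $\bigoplus_{k\in K}M_k$ is $\Pi^0/\Pi^0e\Pi^0$, which is the preprojective algebra of the Dynkin diagram $K$.

Fix $k\in K_a$, and set $h=h_a$. The indecomposable projective at $k$ over this preprojective algebra lives in degrees $0,\hdots,h-2$, and its socle lies in degree $h-2$ at the vertex $\nu k$, for an involution $\nu$ of $K_a$ \cite{BBK}. Hence the Serre functor of the graded stable category sends $M_k$ to $M_{\nu k}(h-2)$. On the other hand $\Hom_S(A,\omega_S)\cong A(-2)$ as bimodules, so by Auslander--Reiten duality \cite{Aus,AR} the Serre functor is $(-2)[1]$. Thus $M_k[1]\cong M_{\nu k}(h)$. For $i\geq1$ this has the following consequences.
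\begin{enumerate}
\item[(a)] $\Ext^i_A(M_l,M_k)=0$ if $l\notin K_a$.
\item[(b)] $\Ext^i_A(M_k,M_k)$ lives in degrees between $-ih$ and $-ih+h-2$, and is non-zero when $i$ is even.
\item[(c)] A class in $\Ext^2_A(M_k,M_k)$ is a stable isomorphism $M_k\to M_k[2]$ if and only if its component of degree $-2h$ is non-zero.
\end{enumerate}

\step{2} Set $\Lambda=\Lambda_{J,\gamma}$. Given an $A$-module $M$, choose an exact sequence of $\Lambda$-modules $0\to\Omega\to F\to M\to0$ in which $t$ is regular on $F$. Reducing modulo $t$ gives an exact sequence
\[
0\to M\to\Omega/t\to F/t\to M\to0,
\]
whose class $\kappa(M)\in\Ext^2_A(M,M)$ is independent of the choice. Take $F$ projective. Then $M$ has finite projective dimension over $\Lambda$ if and only if $\Omega/t$ does over $A$, which is if and only if $\kappa(M)$ is an isomorphism in the singularity category. Simple $\Lambda$-modules are $A$-modules, and their second syzygies over $A$ are CM. Hence $\Lambda$ has finite global dimension if and only if $\kappa(M_k)$ is a stable isomorphism for all $k\in K$.

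Up to sign, $\kappa(M)$ is the usual obstruction to lifting $M$ modulo $t^2$. It is computed by lifting the differential $d$ in a projective resolution of $M$, and reducing $d^2/t$ modulo $t$. Lift the differential for $M_k$ homogeneously to $\bA_J$, and write $d^2=\sum_pp\,\varphi_p$. Each $\varphi_p$ gives a class $\kappa_p(M_k)$ of degree $-2\deg p$, where $\deg p$ is the polynomial degree, and
\begin{equation}\label{kappa linear}
\kappa(M_k)=\pm\sum_p\gamma_p\,\kappa_p(M_k),
\end{equation}
where $\gamma_p$ is the coefficient of $t$ in $\gamma^*p$.

\step{3} We claim that $\kappa_p(M_k)=0$ unless $p$ is an invariant on $\h_a$. Set $J'=J\cup K_a$ and $K'=K\setminus K_a$. Then $e\bA_{J'}e$ is the pullback of $\bA_J$ to $\h/W_{K'}$, and $e_k\bA_{J'}e$ is a flat lift of $M_k$. If $p$ is not an invariant on $\h_a$, the $p$-axis in $\h/W_K$ lifts to $\h/W_{K'}$. Thus $M_k$ lifts along this axis, which proves the claim.

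It follows that the component of \eqref{kappa linear} in degree $-2h$ is $\pm\gamma_{p_a}\kappa_{p_a}(M_k)$. By (c), it remains to prove that $\kappa_{p_a}(M_k)\neq0$.

\step{4} We reduce this to the case $K=K_a$. Set $J''=I\setminus K_a$, with corresponding algebra $A''$ and module $M_k''$. The functor $(-)e$ from $A''$-modules to $A$-modules is exact, and is fully faithful on CM modules. It takes a projective resolution of $M_k''$ to a resolution of $M_k$ by sums of modules $M_l$ with $l\notin K_a$. By (a), it thus identifies the self-extension groups of $M_k''$ and $M_k$. The algebras $e\bA_{J''}e$ and $\bA_J$ have the same restriction to the $p_a$-axis, so by the first description of $\kappa$ in Step 2, the two classes $\kappa_{p_a}$ correspond.

\step{5} Assume now that $K=K_a$, and write $M=M_k$. Let $\bB$ be the restriction of $\bA_J$ to the $p_a$-axis, which is a graded algebra over $\C[t]$ with $t=p_a$ in degree $2h$. After inverting $t$ and adjoining $s=t^{1/h}$, it becomes $e\Pi^{\lambda_a}e\otimes\C[s^{\pm1}]$. This has finite global dimension by \ref{CBH}\eqref{CBH 4}.

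Suppose that $\kappa_{p_a}(M)=0$. The obstruction to extending a graded lift of $M$ from $\bB/t^r$ to $\bB/t^{r+1}$ lies in degree $-2hr$ of $\Ext^2_A(M,M)$, which vanishes for $r\geq2$ by (b). Hence there is a finitely generated graded $\bB$-module $\widetilde M$, on which $t$ is regular, with $\widetilde M/t=M$. Writing $E^i=\Ext^i_{\bB}(\widetilde M,\widetilde M)$, there are exact sequences
\[
E^i(-2h)\xrightarrow{t}E^i\to\Ext^i_A(M,M)\to E^{i+1}(-2h)\xrightarrow{t}E^{i+1}.
\]
Let $i\geq1$. By (b) and Nakayama's lemma, $E^{i+1}$ lives in degrees at least $-(i+1)h$. Again by (b), the image of the connecting map lies in degrees at most $-(i+1)h-2$ of $E^{i+1}$. So the connecting map is zero, and $t$ is regular on $E^{i+1}$. But $E^i[t^{-1}]=0$ for $i\gg0$ by the previous paragraph. Hence $E^i$, and so also $\Ext^i_A(M,M)$, vanishes for $i\gg0$. This contradicts (b).
\end{proof}

Suppose that $\gamma$ lifts to $\lambda\in s\h[[s]]$, where $t=s^m$, and that no root vanishes identically on $\lambda$. Define $\mu$ as in \S\ref{intro general}, where $\ord_ts=1/m$.

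\begin{cor}\label{regularity mu}
We have $\mu(\Phi_K)\geq0$, with equality if and only if $\Lambda_{J,\gamma}$ has finite global dimension.
\end{cor}
\begin{proof}
Set $r=|K_a|$. The product $D_a$ of the $rh_a$ roots of $\Phi_{K_a}$ is a polynomial in the basic invariants on $\h_a$. The monomial $p_a^r$ occurs in it, since $D_a(\lambda_a)\neq0$, and by degrees every other monomial has more than $r$ factors. Hence $\ord_t\gamma^*D_a\geq r$, with equality if and only if $\ord_t\gamma^*p_a=1$. Now sum over $a$ and apply \ref{regularity}.
\end{proof}

\section{Rigid Bundles on cDV Singularities}\label{section local}

This section proves \ref{intro local}. We first classify rigid bundles on a cyclic cover where all Brauer classes vanish, and then descend.

\subsection{The Cyclic Cover}
Let $(R,\m)$ be the complete local ring of a singular Gorenstein terminal $3$-fold point. By \cite{Reid} it is an isolated cDV singularity, so for generic $t\in\m$ the quotient $R/t$ is the completion of some $S$ as in \S\ref{section Dynkin}. By \ref{CBH}\eqref{CBH 3}, $R$ is induced from an arc in $\h/W$. Choose a lift $\lambda\in s\h[[s]]$ of this arc, where $t=s^m$, and set
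\[
R':=R[s]/(s^m-t).
\]
Write $\pi\colon U'\to U$ for the finite flat map between the punctured spectra. The scheme $U'$ is regular, since $\pi$ is \'etale where $s\neq0$, and the divisor $s=0$ in $U'$ is regular. Hence no root vanishes identically on $\lambda$. Let $\sigma$ be the automorphism $s\mapsto\zeta s$ of $R'$, with $\zeta$ a primitive $m$th root of unity, and define $w\in W$ by $\lambda(\zeta s)=w^{-1}\lambda(s)$.

Both $U$ and $U'$ are regular of dimension two, so we identify vector bundles on them with reflexive modules. A bundle $E$ is \emph{rigid} if $\mathrm{H}^1(\sEnd E)=0$. By local cohomology, this says that $\End(E)$ is CM.

\begin{lemma}\label{Br small}
Suppose that a complete isolated cDV singularity has a small resolution $Y$ with $l$ exceptional curves. Then its punctured spectrum has Picard group $\Pic(Y)\cong\Z^l$, and has trivial Brauer group. In particular $\Pic(U')\cong\Z^n$ and $\Br(U')=0$.
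\end{lemma}
\begin{proof}
Taking degrees gives $\Pic(Y)\cong\Z^l$ \cite[\S3.4]{V1}. Proper base change then gives $\mathrm{H}^2(Y,\mu_r)=\Pic(Y)/r$ for all $r$, so by the Kummer sequence the torsion group $\mathrm{H}^2(Y,\mathbb{G}_m)$ is zero. By purity, removing the curves changes neither group. For $R'$, use the simultaneous resolution in \ref{CBH}\eqref{CBH 3}.
\end{proof}

For $u\in W$, let $\Lambda^u$ be the completed pullback of $\Pi$ along $u^{-1}\lambda$. All these arcs have the same image in $\h/W$, so each $\Lambda^u$ is a CM $R'$-algebra. Its reduction modulo $s$ is the completion of $\Pi^0$, so all CM $\Lambda^u$-modules are projective, and $\Lambda^u$ has global dimension three. Set
\[
T_i^u:=e_i\Lambda^ue_0,\qquad T^u:=\bigoplus_{i\in I}T_i^u.
\]
Then $T_i^u$ is a CM $R'$-module of rank $\delta_i$ which lifts $N_i$, and $\Lambda^u\cong\End_{R'}(T^u)$ by Nakayama's lemma. In particular $T^u$ is rigid.

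Since $\Lambda^1$ has finite global dimension, the $n+1$ classes $[T_i^1]$ generate $\mathrm{K}_0(U')$. This group surjects onto $\Z\oplus\Pic(U')\cong\Z^{n+1}$ via rank and determinant. Hence we may identify
\[
\Pic(U')=P,\qquad\mathrm{K}_0(U')=\Z\oplus P,\qquad[T_i^1]=(\delta_i,\varpi_i).
\]
Write $L_c$ for the line bundle corresponding to $c\in P$. As $\Cl(R/t)=P/Q$, with $\det N_i$ corresponding to $\varpi_i$, the restriction of $L_c$ to $s=0$ is trivial if and only if $c\in Q$. The \emph{slope} of a bundle $E$ of class $(r,c)$ is $b(E):=c/r$.

\begin{lemma}\label{classes}
For all $u\in W$ and $i\in I$ we have $[T_i^u]=(\delta_i,u\varpi_i)$. Furthermore, $\sigma^*$ acts on $P$ as $w$.
\end{lemma}
\begin{proof}
Let $k\neq0$. We claim that $T_i^{us_k}\cong T_i^u$ for $i\neq k$, and that there is an exact sequence of bundles on $U'$
\begin{equation}\label{exchange}
0\to T_k^{us_k}\to\bigoplus_{j}(T_j^u)^{\oplus n_{jk}}\to T_k^u\to0.
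\end{equation}
The matrix $\Xi$ from the proof of \ref{Weyl action} is an endomorphism of the middle term, which has rank $2\delta_k$. It factors as $\iota\rho$, where $\rho$ is given by the arrows into $k$, and $\iota$ by the arrows out of $k$. Where $s\neq0$, the composition $\rho\iota=\beta_k(u^{-1}\lambda)$ is invertible. Where $s=0$, the maps $\iota$ and $\rho$ come from the Koszul complex on $\C^2\setminus0$. So on all of $U'$ the map $\rho$ is surjective and $\iota$ is the inclusion of a subbundle. Thus $\Xi$ has constant rank $\delta_k$, and image $T_k^u$.

The same holds for $us_k$. The automorphism $s_k$ of $(1-e_k)\Pi(1-e_k)$ is $\cZ^W$-linear, so it identifies $T_i^{us_k}$ with $T_i^u$ for $i\neq k$, and it identifies $T_k^{us_k}$ with the image of $\Xi-\beta_k(u^{-1}\lambda)$. By \eqref{Xi} this subbundle lies in the kernel of $\Xi$, and the two have the same rank. This proves the claim.

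Since $s_k\varpi_k=\sum_jn_{jk}\varpi_j-\varpi_k$, the first statement follows by induction on the length of $u$. The second holds since $\sigma^*T_i^1$ is the module attached to the arc $\lambda(\zeta s)$, which is $T_i^w$.
\end{proof}

The following is a form of the correspondence in \cite{IW}, for the ring $R'$. We give a direct proof, using an open orbit argument as in \cite{DK}.

\begin{prop}\label{rigid cover}
Each class $(r,c)$ with $r>0$ contains a unique rigid bundle on $U'$. If $c/r\in q+uF_J$, then this bundle is $L_q\otimes\bigoplus_{j\in J}(T_j^u)^{\oplus r_j}$ for some integers $r_j>0$.
\end{prop}
\begin{proof}
Tensoring by $L_{-q}$, we can assume that $q=0$. By \ref{classes} the $[T_i^u]$ are a basis of $\Z\oplus P$. The coordinates $r_i$ of $(r,c)$ are positive for $i\in J$ and zero otherwise, so $E':=\bigoplus(T_j^u)^{\oplus r_j}$ is rigid of class $(r,c)$.

Let $E$ be any rigid bundle of this class. The $\Lambda^u$-module $\Hom(T^u,E)$ has depth at least two, so has projective dimension at most one. Thus there is an exact sequence of bundles
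\[
0\to T'\xrightarrow{\varphi}T''\to E\to0
\]
with $T',T''\in\add T^u$, which remains exact under $\Hom(T^u,-)$. Comparing classes gives $T''\cong T'\oplus E'$.

Given $\psi\colon T'\to T''$, its composition with $T''\to E$ extends over $\varphi$, since $E$ is rigid. The extension lifts to some $g''\in\End(T'')$, and then $\psi=g''\varphi-\varphi g'$ for some $g'\in\End(T')$. Hence, under the units of $\End(T')/\m\times\End(T'')/\m$, the orbit of $\varphi$ in the finite dimensional space $\Hom(T',T'')/\m$ is open. Whether a map is split injective depends only on its class in this space, and the split injections form a non-empty open invariant subset. This must meet the orbit of $\varphi$. So $\varphi$ splits, and $E\cong E'$ by Krull--Schmidt.
\end{proof}

\subsection{Descent}
By \ref{Br small}, every Azumaya algebra on $U$ pulls back to the endomorphism algebra of a bundle, which is unique up to a line bundle. The next two results determine which slopes occur.

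\begin{lemma}\label{descent}
Suppose that $\cA$ is an Azumaya algebra on $U$, with $\pi^*\cA\cong\sEnd(E)$, and set $b=b(E)$.
\begin{enumerate}
\item\label{descent 1} $wb-b\in Q$.
\item\label{descent 2} If $wb=b$, then $E\cong\pi^*F$ and $\cA\cong\sEnd(F)$ for some bundle $F$ on $U$.
\end{enumerate}
In particular, $\pi^*\Pic(U)=P^w$.
\end{lemma}
\begin{proof}
(1) By Skolem--Noether, the action of $\sigma$ on $\pi^*\cA$ is induced by an isomorphism $\sigma^*E\cong E\otimes L$. Taking slopes shows that $L=L_{wb-b}$. On the divisor $s=0$ the action is trivial, so there the isomorphism is given by a trivialisation of $L$. Hence $wb-b\in Q$.\\
(2) Now $L$ is trivial, so $\sigma$ lifts to $E$. The $m$th power of the lift is a $\sigma$-invariant scalar, so is a unit in $R$. This has an $m$th root in $R$, so after rescaling the lift has order $m$. On the connected divisor $s=0$ it then acts by an $m$th root of unity, and rescaling again we can assume that it acts trivially there. An equivariant bundle with trivial inertia descends along the cyclic cover $\pi$, and this gives $F$.

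The last statement is the case $\cA=\cO_U$.
\end{proof}

\begin{prop}\label{models}
Suppose that $E$ is a rigid bundle on $U'$ whose slope $b\in q+uF_J$ satisfies $wb-b\in Q$. Then $u^{-1}\lambda$ descends to an arc $\gamma\colon\Spec\C[[t]]\to\h/W_K$, and there is an Azumaya algebra $\cA$ on $U$ with $\pi^*\cA\cong\sEnd(E)$, whose ring of global sections is Morita equivalent to $\Lambda_{J,\gamma}$.
\end{prop}
\begin{proof}
By \eqref{stabiliser} we have $u^{-1}wu\in W_K$. Hence the value of any $W_K$-invariant on $u^{-1}\lambda$ is fixed by $s\mapsto\zeta s$, and so lies in $\C[[t]]$. This defines $\gamma$, and $R_\gamma=R$. By \eqref{base change},
\[
\Lambda_{J,\gamma}\otimes_RR'\cong e\Lambda^ue\cong\End_{R'}\Big(\bigoplus_{j\in J}T_j^u\Big).
\]
With $r_j$ as in \ref{rigid cover}, consider the endomorphism ring of the progenerator $\bigoplus_j(e_j\Lambda_{J,\gamma})^{\oplus r_j}$. It is CM, and its base change to $R'$ is $\End(E)$. By faithfully flat descent it is Azumaya on $U$.
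\end{proof}

\subsection{The Local Classification}\label{section classification}
Suppose that a Brauer class $\alpha$ on a scheme is represented by an Azumaya algebra $\cA_0$. A \emph{twisted bundle} is an $\cA_0$-module $V$ which is a vector bundle. Its rank is its rank as a bundle divided by the degree of $\cA_0$, and we write $\sEnd(V)$ for its sheaf of $\cA_0$-linear endomorphisms. The Azumaya algebras of class $\alpha$ are precisely the $\sEnd(V)$ with $V\neq0$.

Now take $\alpha\in\Br(U)$, and fix $E_0$ with $\pi^*\cA_0\cong\sEnd(E_0)$. For each twisted bundle $V$ there is a bundle $E(V)$ on $U'$ with $\pi^*V\cong\sHom(E_0,E(V))$. Then $\pi^*\sEnd(V)\cong\sEnd(E(V))$, so $V$ is rigid if and only if $E(V)$ is. We define the slope of $V$ to be that of $E(V)$, and we write
\[
\cl\colon\mathrm{K}_0(U,\alpha)\to\Z\oplus P,\qquad[V]\mapsto[E(V)],
\]
where the source is the Grothendieck group of the exact category of twisted bundles. Since $\pi^*V$ is $\sigma$-invariant, the slope of $V$ lies in
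\[
\mathbb{A}_\alpha:=b(E_0)+P_\Q^w.
\]

\begin{thm}\label{local main}
With notation as above, the following statements hold.
\begin{enumerate}
\item\label{local 1} $\cl$ gives a bijection from isomorphism classes of non-zero rigid twisted bundles to pairs $(r,c)$ with $r>0$ and $c/r\in\mathbb{A}_\alpha$.
\item\label{local 2} If $V$ is rigid of slope $b$, then $\mu(\Phi_b)\geq0$, with equality if and only if $\End(V)$ has finite global dimension.
\item\label{local 3} When equality holds, every root in $\Phi_b$ vanishes on $P^w$.
\item\label{local 4} The kernel of $\cl$ is annihilated by $m$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $E$ be the rigid bundle of class $(r,c)$. By \ref{descent}\eqref{descent 1} applied to $\cA_0$, its slope satisfies the hypothesis of \ref{models}, which gives an Azumaya algebra $\cA$. The slope of $E\otimes E_0^*$ is fixed by $w$, so $\cA\otimes\cA_0^{\mathrm{op}}$ is trivial by \ref{descent}\eqref{descent 2}. Hence $\cA\cong\sEnd(V)$ for a twisted bundle $V$, and $E(V)\cong E\otimes L$ for a line bundle $L$. Both slopes lie in $\mathbb{A}_\alpha$, so $L\in P^w$ descends to $U$. Twisting $V$, we obtain $E(V)\cong E$.

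If $V'$ is another rigid twisted bundle with the same class, then $\pi^*V\cong\pi^*V'$ by \ref{rigid cover}. Applying $\pi_*$ gives $V^{\oplus m}\cong V'^{\oplus m}$, so $V\cong V'$ by Krull--Schmidt.\\
(2) Write $b\in q+uF_J$. By the proof of (1), $\End(V)$ is Morita equivalent to $\Lambda_{J,\gamma}$, where $\gamma$ lifts to $u^{-1}\lambda$. Since $\Phi_b=u\Phi_K$ and $(u\beta)(\lambda)=\beta(u^{-1}\lambda)$, the statement is \ref{regularity mu}.\\
(3) Let $\beta\in\Phi_b$. By \ref{rigid cover}, the slopes of the summands of $V$ lie in the closure of the facet containing $b$, where $\beta$ is constant. Thus the linear form $(r,c)\mapsto\beta(c)-r\beta(b)$ vanishes on the classes of these summands. As $\End(V)$ has finite global dimension, every twisted bundle has a finite resolution by objects of $\add V$, so the form vanishes on the whole image of $\cl$. Evaluating it on $V\otimes L$ shows that $\beta(\pi^*L)=0$ for all $L\in\Pic(U)$.\\
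(4) This holds since $\pi_*$ is exact, and $\pi_*\pi^*V\cong V^{\oplus m}$.
\end{proof}

\section{Gluing and Global Existence}

This section proves \ref{intro main}. For each singular point $x\in X$, we add a subscript $x$ to the notation of \S\ref{section local}. Fix an Azumaya algebra $\cA_0$ on $X^\circ$ of class $\alpha$, and use its restrictions to define twisted bundles on each $U_x$.

\subsection{Gluing Twisted Bundles}
A \emph{local datum} $M=(M_x)$ consists of a twisted bundle on each $U_x$. Local data form a Krull--Schmidt exact category. We call $M$ \emph{global} if it is isomorphic to the restriction of a twisted bundle on $X^\circ$.

Let $j\colon X^\circ\to X$ be the inclusion, and choose a projective closure $\overline X$ with an ample bundle $\cO(1)$, trivialised over each $R_x$. For a bundle $\cH$ on $X^\circ$, the sheaf $j_*\cH$ is coherent, and its completion at $x$ is $\mathrm{H}^0(U_x,\cH)$. Further $\mathrm{H}^1(U_x,\cH)=\mathrm{H}^2_x(j_*\cH)$. Extend $j_*\cH$ to $\overline X$. Then Serre vanishing and the local cohomology sequence show that
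\begin{equation}\label{H1 onto}
\mathrm{H}^1(X^\circ,\cH(d))\to\bigoplus_x\mathrm{H}^1(U_x,\cH)
\end{equation}
is surjective for $d\gg0$. The proof of the next lemma uses general position arguments in the manner of Serre and Bruns \cite{Bruns}.

\begin{lemma}\label{gluing lemma}
The following statements hold.
\begin{enumerate}
\item\label{glue 1} Every local datum is a summand of a global one.
\item\label{glue 2} An extension of two global data is global.
\item\label{glue 3} If $G$ and $G\oplus M$ are global, and $M$ has rank at least three, then $M$ is global.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In characteristic zero, the reduced trace gives a global separability idempotent for $\cA_0$. Hence $M$ is a summand of $M\otimes_{\cO}\cA_0$, and it suffices to treat untwisted bundles.

By Elkik's theorem \cite[Th\'eor\`eme 3]{Elkik}, a finitely generated $R_x$-module that is locally free on $U_x$ is defined over the henselisation of $\cO_{X,x}$. So $M_x$ comes from a coherent sheaf on an affine \'etale neighbourhood of $x$. By Zariski's main theorem this neighbourhood is open in a scheme that is finite over $X$. Extend the sheaf, push it forward to $X$, sum over $x$, and take the reflexive hull. This gives a reflexive sheaf $\cF$ whose restriction to each $U_x$ has $M_x$ as a summand.

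The sheaf $\cF$ is locally free outside a finite set, and it has projective dimension at most one on $X^\circ$. By Serre vanishing on $\overline X$, for $d\gg0$ every section of the finite length sheaf $\sExt^1(\cF,\cO(d))$ comes from $\Ext^1_X(\cF,\cO(d))$. Choose $l$ classes which generate this sheaf on $X^\circ$, and whose germs vanish at the singular points. In the corresponding extension
\[
0\to\cO(d)^{\oplus l}\to\cF'\to\cF\to0,
\]
the sheaf $\cF'$ is locally free on $X^\circ$. The extension splits over each $R_x$, so $M$ is a summand of the restriction of $\cF'$.\\
(2) Let $G'$ and $G''$ be twisted bundles on $X^\circ$. By \eqref{H1 onto} with $\cH=\sHom_{\cA_0}(G'',G')$, any collection of local extensions is induced by an extension of $G''$ by $G'(d)$.\\
(3) View $G$ as a twisted bundle on $X^\circ$, and let $G'$ be one that restricts to $G\oplus M$. For $d\gg0$, choose a finite dimensional space of sections that generates $j_*\sHom_{\cA_0}(G(-d),G')$, and let $\varphi$ be a general member.

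Being split injective on $U_x$ is a non-empty open condition on the value of $\varphi$ in the fibre at $x$, so it holds for every $x$. At a point of $X^\circ$ the fibre is a space of $(g+r)\times g$ matrices, where $g$ and $r$ are the ranks of $G$ and $M$. The non-injective matrices have codimension $r+1>3$, so $\varphi$ is injective at every point of $X^\circ$. Its cokernel is thus a twisted bundle, which restricts to $M$ by Krull--Schmidt.
\end{proof}

\begin{prop}\label{gluing}
Suppose that $V$ and $F$ are local data of rank at least three, with $[V_x]=[F_x]$ in $\mathrm{K}_0(U_x,\alpha)$ for all $x$. If $F$ is global, then so is $V$.
\end{prop}
\begin{proof}
By the definition of $\mathrm{K}_0$, there are exact sequences of local data $0\to M'\to M\to M''\to0$ and $0\to N'\to N\to N''\to0$ such that
\[
V\oplus M'\oplus M''\oplus N\cong F\oplus M\oplus N'\oplus N''.
\]
This remains true if we add the same object to the middle term and to one end term of either sequence. By \ref{gluing lemma}\eqref{glue 1} we can therefore assume that $M'$, $M''$, $N'$ and $N''$ are global. Then so are $M$ and $N$ by \ref{gluing lemma}\eqref{glue 2}, and so is $V$ by \ref{gluing lemma}\eqref{glue 3}.
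\end{proof}

\subsection{The Existence Theorem}\label{section existence}
A line bundle $L$ on $X^\circ$ pulls back to an element $L_x\in\Pic(U'_x)=P_x$. The algebra $\cA_0$ has a slope $b_x=b(E_{0,x})$, which is well defined modulo $P_x$.

\begin{defin}
A root $\beta\in\Phi_x$ is \emph{null} if $\beta(L_x)=0$ for all $L\in\Pic(X^\circ)$. Its \emph{holonomy} is then $\alpha(\beta):=\beta(b_x)\in\Q/\Z$. Write $\Phi_x(\alpha)$ for the set of null roots with $\alpha(\beta)=0$.
\end{defin}

Tensoring $\cA_0$ with the endomorphisms of a bundle $F$ on $X^\circ$ changes $b_x$ by $(\det F)_x/\rank F$. Hence the holonomy depends only on $\alpha$.

\begin{thm}\label{global main}
Suppose that $X$ is a quasi-projective $3$-fold with Gorenstein terminal singularities, and $\alpha\in\Br(X^\circ)$. Then $\mu(\Phi_x(\alpha))\geq0$ for every singular point $x$, and $X$ has a twisted NCCR of class $\alpha$ if and only if equality holds for all $x$. In this case, every root in $\Phi_x(\alpha)$ vanishes on $P_x^{w_x}$.
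\end{thm}
\begin{proof}
Suppose that $\cA$ is a twisted NCCR of class $\alpha$, and take $\cA_0=\cA|_{X^\circ}$. As a twisted bundle on $U_x$, this is rigid of slope $b_x$, and its endomorphism ring is the completion of $\cA_x$. By \ref{local main} we have $\mu(\Phi_{b_x})=0$, and every root in $\Phi_{b_x}$ vanishes on $P_x^{w_x}$. Such roots are null, so $\Phi_x(\alpha)=\Phi_{b_x}$. This proves necessity, and the last statement.

Now let $\cA_0$ be arbitrary. There are finitely many roots, so we can choose $L\in\Pic(X^\circ)$ such that $\beta(L_x)\neq0$ for all $x$ and all non-null $\beta\in\Phi_x$. The twisted bundle
\[
F=\cA_0^{\oplus(d-1)}\oplus(\cA_0\otimes L)
\]
has slope $b'_x=b_x+L_x/d$ at $x$. For $d\gg0$, no non-null root takes an integer value on $b'_x$, and so $\Phi_{b'_x}=\Phi_x(\alpha)$. By \ref{local main}\eqref{local 1} there is a rigid twisted bundle $V_x$ on $U_x$ with $\cl(V_x)=\cl(F|_{U_x})$. The inequality is then \ref{local main}\eqref{local 2}.

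Suppose that equality holds for all $x$, so that each $\End(V_x)$ has finite global dimension. Let $l\geq3$ be divisible by every $m_x$. By \ref{local main}\eqref{local 4}, $V_x^{\oplus l}$ and $F^{\oplus l}$ have the same class in $\mathrm{K}_0(U_x,\alpha)$. Hence by \ref{gluing} there is a twisted bundle $V$ on $X^\circ$ that restricts to $V_x^{\oplus l}$ for all $x$. The coherent algebra $\cA=j_*\sEnd(V)$ is Azumaya of class $\alpha$ on $X^\circ$. Its completion at $x$ is $\End(V_x^{\oplus l})$, which is CM and has finite global dimension. Both properties can be checked after completion, so $\cA$ is a twisted NCCR.
\end{proof}

\section{Applications to Small Resolutions and Brauer Groups}

We now translate \ref{global main} into geometry, and prove the remaining results in the introduction.

\subsection{Small Resolutions}
Let $f\colon Y\to X$ be a small resolution by an algebraic space. The base change $Y_x\to\Spec R_x$ is projective, since the closed fibre is a curve, and an ample bundle on it lifts. Its hyperplane section $t=0$ is a partial crepant resolution of $R_x/t$ \cite{Reid}. Thus the exceptional curves $C_j$ are indexed by a set $J_x$ of vertices of the finite Dynkin diagram. For $\beta\in\Phi_x$ set
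\[
\overline\beta:=\sum_{j\in J_x}\beta(\varpi_j)\,C_j.
\]
The non-zero $\overline\beta$ are the root classes of \S\ref{intro B}.

\begin{lemma}\label{root classes}
The period at $x$ can be chosen in its $W$-orbit so that $\beta(\pi^*L)=L\cdot\overline\beta$ for all $L\in\Pic(Y_x)$ and $\beta\in\Phi_x$. Furthermore, $\Psi_x:=\{\beta\mid\overline\beta=0\}$ satisfies $\mu(\Psi_x)=0$.
\end{lemma}
\begin{proof}
By \cite[\S3]{V1} there is a tilting bundle $\cM=\cO\oplus\bigoplus_{j\in J_x}\cM_j$ on $Y_x$ such that $\End(\cM)$ is an NCCR, and the $\det\cM_j$ form the basis of $\Pic(Y_x)$ dual to the $C_j$. The module of sections of $\cM_j$ reduces to $N_j$ modulo $t$; see \cite[\S5]{W}.

By \ref{rigid cover}, the restriction of $\cM$ to $U'_x$ is a sum of bundles $L_q\otimes T_i^u$, for fixed $q\in Q$ and $u\in W$. These restrict to $N_i$ on $s=0$. It follows that $\pi^*\cM_j\cong L_q\otimes T_j^u$ and $\cO\cong L_q\otimes T_0^u$, so $q=0$. Replacing $\lambda$ by $u^{-1}\lambda$, we obtain $\det\pi^*\cM_j=\varpi_j$, which is the first statement.

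Thus $\Psi_x$ is the set of roots that vanish on $P_x^{w_x}$. The slope $b$ of $\cM$ is fixed by $w_x$, so $\Psi_x\subseteq\Phi_b$. By \ref{local main}, the reverse inclusion holds and $\mu(\Phi_b)=0$.
\end{proof}

For irreducible fibres, the following is contained in \cite[\S5]{DW}.

\begin{lemma}\label{tilting}
Every rigid bundle on $U_x$ extends to a vector bundle $E$ on $Y_x$ with $\Ext^{>0}_{Y_x}(E,E)=0$. If $E\neq0$ and $\End(E)$ has finite global dimension, then $E$ is a tilting bundle.
\end{lemma}
\begin{proof}
Let $E$ be the reflexive extension. Any self-extension of $E$ is reflexive, and splits over $U_x$, so it splits. Hence $\Ext^1_{Y_x}(E,E)=0$. Coherent sheaves on $Y_x$ have no cohomology above degree one, so the local-to-global sequence shows that $\mathrm{H}^1(\sEnd E)$ and $\mathrm{H}^0(\sExt^1(E,E))$ vanish. As $Y_x$ is regular of dimension three, $E$ has projective dimension at most one, and $\sExt^1(E,E)$ has finite length. This sheaf is therefore zero, and by Nakayama's lemma $E$ is locally free.

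Suppose that $\End(E)$ has finite global dimension. For a line bundle $L$, consider the triangle of bounded complexes
\[
\RHom(E,L)\otimes^{\mathbf L}_{\End(E)}E\to L\to G\to,
\]
in which $\RHom(E,G)=0$. Since $Y_x\to\Spec R_x$ is crepant, Grothendieck duality gives $\RHom(G,E)=0$, so the triangle splits. Its first term is non-zero and $L$ is indecomposable, so $G=0$. Line bundles generate $\Db(Y_x)$, and thus so does $E$.
\end{proof}

\begin{thm}\label{small main}
Let $\alpha\in\Br(X^\circ)$, with lift $B\in\mathrm{H}^2(Y,\Q/\Z)$.
\begin{enumerate}
\item $X$ has a twisted NCCR of class $\alpha$ if and only if $B\cdot\xi\neq0$ for every numerically trivial root class $\xi$.
\item Every such twisted NCCR is of the form $\cA=f_*\cB$, where $\cB$ is an Azumaya algebra on $Y$ of class $\alpha$, and there is an equivalence
\[
\mathbf{R}f_*\colon\Db(Y,\alpha)=\Db(Y,\cB)\xrightarrow{\sim}\Db(X,\cA).
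\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) Since $\Pic(Y)=\Pic(X^\circ)$, by \ref{root classes} a root $\beta$ is null if and only if $\overline\beta$ is numerically trivial. Two lifts of $\alpha$ differ by an element of $\Pic(Y)\otimes\Q/\Z$. So we can take $B$ to be the class of $\cA_0$ in $\mathrm{H}^2(X^\circ,\mu_r)=\mathrm{H}^2(Y,\mu_r)$, where $r$ is the degree of $\cA_0$. By \ref{Br small}, $\cA_0|_{U_x}\cong\sEnd(F_x)$ for some bundle $F_x$. The restriction of $B$ to $Y_x$ is then the Kummer class of $\det F_x$, up to sign. Hence $\alpha(\beta)=\pm B\cdot\overline\beta$ for every null root.

It follows that $\Psi_x\subseteq\Phi_x(\alpha)$, and that the stated condition holds if and only if $\Phi_x(\alpha)=\Psi_x$ for all $x$. Since $\mu(\Psi_x)=0$ by \ref{root classes}, the condition is sufficient by \ref{global main}. It is necessary by the last statement of \ref{global main}.\\
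(2) Let $\cB$ be the pushforward of $\cA|_{X^\circ}$ along $X^\circ\subset Y$. By \ref{Br small} and \ref{tilting}, its pullback to each $Y_x$ is $\sEnd(E)$ for a tilting bundle $E$. Hence $\cB$ is Azumaya, and $\mathbf{R}f_*\cB=\cA$. The left adjoint $f^{-1}(-)\otimes^{\mathbf L}_{f^{-1}\cA}\cB$ of $\mathbf{R}f_*$ is therefore fully faithful. It preserves bounded coherent complexes, since $\cA$ has finite global dimension. Lastly, $\mathbf{R}f_*$ is the identity over $X^\circ$, and over $R_x$ it is identified with $\RHom(E,-)$. So its kernel is zero, and it is an equivalence.
\end{proof}

\begin{cor}\label{length}
Suppose that every exceptional fibre of $f$ is irreducible. Then $X$ has a twisted NCCR of class $\alpha$ if and only if, for each numerically trivial exceptional curve $C$, the order of $B\cdot C$ in $\Q/\Z$ is greater than the length of $C$.
\end{cor}
\begin{proof}
The length $\ell$ is the coefficient of the highest root at the corresponding vertex \cite{KM}. The highest root is reached from the simple root at this vertex by adding one simple root at a time, so the root classes are $\pm C,\hdots,\pm\ell C$.
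\end{proof}

\begin{remark}
For $\ell=1,\hdots,6$, the number of values of $B\cdot C$ excluded by \ref{length} is $1,2,4,6,10,12$. These are the numbers of equatorial punctures in the stringy K\"ahler moduli space of a length $\ell$ flop \cite{DW}.
\end{remark}

\subsection{Genus One Fibrations}
Following \cite{Cal}, a \emph{generic elliptic $3$-fold} is a flat projective genus one fibration $Z\to\Sigma$ from a smooth $3$-fold to a smooth surface, with a multisection and no multiple fibres. Its discriminant is required to be reduced and irreducible, with only nodes and cusps, and its general singular fibre to be a nodal rational curve. The relative Jacobian $X$ has one node for each reducible fibre of $Z$. For any small resolution $Y\to X$, C\u{a}ld\u{a}raru constructs a twisted sheaf $\mathcal U$ on $Z\times_\Sigma Y$, flat over $Y$, which induces an equivalence $\Db(Z)\simeq\Db(Y,\alpha)$ for some Brauer class $\alpha$.

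\begin{cor}\label{Jacobian}
If $Z$ and $\Sigma$ are projective, then $X$ has a twisted NCCR $\cA$ with $\Db(Z)\simeq\Db(X,\cA)$.
\end{cor}
\begin{proof}
Let $H$ be sufficiently ample on $Z$. Then $V=\mathrm{pr}_{2*}(\mathcal U\otimes\mathrm{pr}_1^*H)$ is a twisted bundle on $Y$, and $\sEnd(V)$ gives a lift $B$ of $\pm\alpha$. As in the proof of \ref{small main}, the value of $B$ on an exceptional curve is the degree of $V$ on that curve divided by the rank, up to sign.

We use the following description from \cite[\S2, \S3]{Cal}. Near a reducible fibre $C_1\cup C_2$, there is an analytic local section $D$ meeting $C_1$ which identifies $Y$ with $Z$, so that $C_2$ is the exceptional curve and $\mathcal U=\mathcal I_\Delta^\vee\otimes\mathrm{pr}_1^*\cO(-D)$. Over this fibre, $\mathcal I_\Delta^\vee$ is an extension of $\cO_\Delta$ by $\cO$. Hence $V|_{C_2}$ is an extension of $H(-D)|_{C_2}$ by a trivial bundle. Writing $d_i=H\cdot C_i>0$, it has rank $d_1+d_2$ and degree $d_2$. Thus
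\[
B\cdot C_2=\pm\frac{d_2}{d_1+d_2}\neq0\quad\text{in }\Q/\Z,
\]
and the result follows from \ref{small main}.
\end{proof}

\subsection{Local Brauer Groups}
We return to the complete local setting of \S\ref{section local}.

\begin{cor}\label{Brauer group}
$\Br(U)$ is isomorphic to the torsion subgroup of $Q/(w-1)P$. Every class has order at most six, and is represented by an Azumaya algebra whose degree equals its order.
\end{cor}
\begin{proof}
Slopes are additive under tensor products, so by \ref{descent}\eqref{descent 1} they define a homomorphism
\[
\Br(U)\to\{b\in P_\Q\mid wb-b\in Q\}\,/\,(P+P_\Q^w).
\]
It is injective by \ref{descent}\eqref{descent 2}, and surjective by \ref{rigid cover} and \ref{models}. Applying $w-1$ gives the first statement.

If $\alpha$ has order $r$, then $\mathbb{A}_\alpha$ meets $\frac1rP$, so by \ref{local main}\eqref{local 1} there is a twisted bundle of rank $r$. In the notation of \ref{models}, $\alpha$ is also represented by $e_j\Lambda_{J,\gamma}e_j$ for any $j\in J$. This has degree $\delta_j$, so $r$ divides $\delta_j\leq6$.
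\end{proof}

The first singularity in \ref{intro examples} is familiar as the centre of a graded Clifford algebra. Our criterion treats the three cases, and all their Brauer classes, uniformly.

\begin{cor}\label{examples}
For the three singularities in \ref{intro examples}, $\Br(U)\cong(\Z/p)^2$ with $p=2,3,5$ respectively. A twisted NCCR of class $\alpha$ exists if and only if $\alpha\neq0$.
\end{cor}
\begin{proof}
Each equation is obtained by adding $t^{h/p}$ to a Kleinian equation with Coxeter number $h$. The corresponding arc lies along the axis of the top invariant, so $\lambda$ is $t^{1/p}$ times a Coxeter eigenvector. Thus every root has order $1/p$ on $\lambda$, and $w$ is a power of a Coxeter element, of order $p$. No exponent is divisible by $p$, so $w$ has no non-zero fixed vector. By \ref{Brauer group}, $\Br(U)$ is annihilated by $p$, and has order
\[
\det(1-w)/|P/Q|=p^{n/(p-1)}/|P/Q|=p^2.
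\]

Each $\mathbb{A}_\alpha$ is a single point $b$. By \eqref{stabiliser} it is a vertex $q+u\varpi_j/\delta_j$, since $w$ has no fixed vector. The order of $\alpha$ is the order $\delta_j$ of $b$ modulo $P$. If $\alpha\neq0$ then $\delta_j=p$, and $\Phi_b$ has type $4A_1$, $3A_2$ or $2A_4$ respectively. In each case it has $np$ roots, so $\mu(\Phi_b)=0$. If $\alpha=0$ then $\Phi_b=\Phi$, and $\mu(\Phi)=n(h/p-1)>0$. Now apply \ref{local main}.
\end{proof}

\end{document}
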